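\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\A}{{\mathbb A}}

\begin{document}

\title[Two equations for affine groups and varieties]
{Affine algebraic groups and parallelizable varieties\\
are stably defined by two equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth affine variety of dimension $d$ with stably trivial
tangent bundle, for instance an affine algebraic group. We prove that, in
characteristic $0$, the cylinder $X\times\A^{7d+2}$ is isomorphic to a
complete intersection of two hypersurfaces in an affine space. As an
application, the coordinate algebra of an adjoint semisimple group of
dimension $d$ is generated by $d+O(\sqrt d)$ elements.
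\end{abstract}

\maketitle

\section{Introduction}

Of a presentation of the coordinate algebra of an affine algebraic group one
may ask that it be canonical, or that it be small. The first problem was
studied by V.\,L.\;Popov \cite{Po15}. He proved the Flath--Towber conjectures
and, for simply connected semisimple groups, obtained a canonical presentation
with quadratic relations of Pl\"ucker type and of ${\rm SL}_2$-type. This
presentation is highly redundant. The present paper is devoted to the second
problem: how many equations are really needed?

Throughout, the base field $k$ is algebraically closed of characteristic $0$.
We say that an irreducible affine variety $X$ is {\it defined by $c$
equations} if
\[
k[X]\cong k[x_1,\ldots,x_{\dim X+c}]/(F_1,\ldots,F_c).
\]
Thus $c$ controls the number of generators as well as the number of relations.
If such an $X$ is smooth, then it is {\it stably parallelizable}, i.e., its
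tangent bundle becomes trivial after adding a trivial bundle. Algebraic groups
have this property, and it is natural to pose the problem for all varieties
that have it.

The known general bounds grow linearly with $d=\dim X$. By the theorem of
Holme, Kaliman, and Srinivas \cite{Ho75}, \cite{Ka91}, \cite{Sr91}, every
smooth affine $X$ embeds in $\A^{2d+1}$. Without assumptions on the tangent
bundle this cannot be improved \cite{BMS89}; see \cite{FS23} for a survey. If
$X$ is stably parallelizable, then a theorem of Mohan Kumar \cite{MK78} shows
that $X$ is defined by $d+2$ equations. We know of no earlier bound independent
of $d$, even if one is allowed to replace $X$ by a cylinder $X\times\A^m$. We
show that for cylinders there is such a bound, and that it is at most $2$.

\begin{maintheorem}
The following properties of a smooth irreducible affine variety $X$ of
dimension $d$ are equivalent:
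\begin{enumerate}[\hskip 4.2mm\rm(a)]
\item $X$ is stably parallelizable;
\item $X\times\A^m$ is defined by two equations for some $m$;
\item $X\times\A^m$ is defined by two equations for every $m\geqslant 7d+2$.
\end{enumerate}
\end{maintheorem}

It follows that, for an arbitrary smooth affine variety, the least codimension
in which its cylinders embed is determined up to $2$ by the class of the
tangent bundle in $K$-theory (Corollary \ref{codim}). It also follows that, up
to bundles of affine spaces, {\it every} smooth quasiprojective variety is a
complete intersection of two affine hypersurfaces (Corollary \ref{univ}).

For a connected affine algebraic group $G$, the Main Theorem says that a
polynomial algebra over $k[G]$ has a presentation with two relations. If the
unipotent radical of $G$ is large enough, then so does $k[G]$ itself (Corollary
\ref{groups}). There are also consequences for semisimple groups in which no
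cylinder appears, because the affine space containing one factor of a product
can serve to stabilize the other factors. In Theorem \ref{prod} we show that a
product of $n$ groups of bounded dimension, such as $({\rm PGL}_2)^n$, is
defined by $O(\log n)$ equations. In Theorem \ref{adj} we show that every
adjoint semisimple group of dimension $d$ embeds in an affine space of
dimension $d+O(\sqrt d)$.

The starting point of the proof is the equation $x_1x_4-x_2x_3=1$ of
${\rm SL}_2$. It has the form
\begin{equation}\label{J}
a_0(x)\ell_0+\cdots+a_r(x)\ell_r=1,
\end{equation}
and it turns the nonclosed subset $\A^2\setminus\{0\}$ of $\A^2$ into a closed
subvariety of $\A^4$, at the cost of one equation and of passing to a bundle of
affine spaces. We use equations of this form twice. In Theorem \ref{imm}, we
choose the $a_i$ among the solutions of a differential equation and obtain a
{\it finite} immersion of a cylinder over $X$ in codimension $1$. In Theorem
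\ref{inj}, we remove all its self-intersections by passing to a larger
cylinder; the codimension remains $1$, but finiteness is lost. A second
equation \eqref{J} restores finiteness and raises the codimension to $2$.

Several ingredients are adaptations of known ideas. The use of \eqref{J} is
Jouanolou's device \cite{Jo73}. In Lemma \ref{corank} we make differential
forms exact one at a time, following the method of Gromov and Eliashberg for
Stein manifolds \cite{GE71}. Step 2 in the proof of Proposition \ref{ode} is an
instance of Gromov's algebraic inversion of underdetermined differential
operators \cite[2.3.8]{Gr86}. Embeddings are constructed over a fixed finite
map also in \cite{EG92} and \cite{FS23}. The proof of Theorem \ref{inj}
combines the rescaling used in differential topology to compare tubular
neighborhoods with Quillen's patching argument \cite{Qu76}.

Our presentations depend on generic choices and are not canonical. We do not
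know whether the number of equations is bounded for all semisimple groups
without passing to cylinders, nor whether one equation would suffice in the
Main Theorem. In the last Section \ref{example} we show that one equation does
suffice for large cylinders over products of special linear and symplectic
groups.

\vskip 3mm
\noindent{\it Notation and conventions.}
\vskip 1mm

Points are closed points, and $\mathfrak m_x$ is the maximal ideal of a point
$x$. The $k[X]$-module of $1$-forms on an affine variety $X$ is denoted by
$\Omega_X$. An {\it immersion} is a morphism that is injective on all Zariski
tangent spaces; it need not be injective on points. A finite injective
immersion is a closed embedding.

An {\it affine bundle} is a torsor under a vector bundle. Over an affine
variety it has a section, hence is isomorphic to this vector bundle.

We use the following facts.
\begin{enumerate}[\hskip 2.2mm\rm(F1)]
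\item On an affine variety of dimension $d$ over $k$, every stably trivial
vector bundle of rank at least $d$ is trivial (Suslin \cite{Su77}).
\item If a vector space of regular functions on a variety of dimension at most
$d$ has no common zero, then some $d+1$ of its elements have no common zero.
\item A morphism with finite fibers from an irreducible affine variety $X$ to
$\A^N$ extends to a finite morphism $\overline X\to\A^N$, where $\overline X$
is an irreducible affine variety containing $X$ as an open subset (Zariski's
Main Theorem). We call $\overline X$ a {\it finite completion} of the morphism.
\end{enumerate}

\section{Functions with prescribed differentials}

In this section $X$ is a smooth irreducible affine variety of dimension
$d\geqslant1$, and $A:=k[X]$. Let $\eta=(\eta_1,\ldots,\eta_d)$ be a system of
$1$-forms on $X$. For $\omega,\omega'\in\Omega_X$, we write
$\omega\equiv\omega'$ if $\omega-\omega'\in A\eta_1+\cdots+A\eta_d$.

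A {\it formal curve} in a variety $S$ is a morphism
$\gamma\colon{\rm Spec}\,k[[t]]\to S$ with nonzero tangent vector. We call
$\eta$ {\it curve-free} if $X$ has a finite partition into locally closed
subvarieties, none of which contains a formal curve $\gamma$ with
$\gamma^*\eta_1=\cdots=\gamma^*\eta_d=0$. For example, if a morphism
$(f_1,\ldots,f_d)\colon X\to\A^d$ has finite fibers, then
$(df_1,\ldots,df_d)$ is curve-free.

\begin{proposition}\label{ode}
Let $\eta$ be curve-free and let $\theta$ be a $1$-form such that
$\eta_1,\ldots,\eta_d,\theta$ generate $\Omega_X$. Then the following hold:
\begin{enumerate}[\hskip 2.2mm\rm(i)]
\item There is a function $f\in A$ with $df\equiv\theta$.
\item For any distinct points $x_1,\ldots,x_N\in X$ and any
$c_1,\ldots,c_N\in k$, there is a function $h\in A$ with $dh\equiv0$ and
$h(x_i)=c_i$ for all $i$.
\item Let $X$ be open in an irreducible affine variety $\overline X$. For every
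$x\in X$, there is a function $a\in k[\overline X]$ that vanishes on
$\overline X\setminus X$ and satisfies $da\equiv a\theta$ and $a(x)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The module $\Omega_X/\sum A\eta_i$ is generated by $\theta$. We identify it
with $A/I$ for an ideal $I$ so that $\theta$ corresponds to $1$. As $\Omega_X$
is projective, the projection $\Omega_X\to A/I$ lifts to a homomorphism
$\Omega_X\to A$, i.e., to a vector field $\xi$. Thus $\eta_i(\xi)\in I$,
$\theta(\xi)\in1+I$, and, for all $a,b\in A$,
\begin{equation}\label{xi}
da\equiv b\theta\iff \xi a-b\in I.
\end{equation}

We claim that no proper $\xi$-stable ideal of $A$ contains $I$. For $x\in X$,
consider the homomorphism
\[
\gamma_x^*\colon A\to k[[t]],\quad
a\mapsto\sum_{j\geqslant0}(\xi^ja)(x)\,t^j/j!.
\]
It intertwines $\xi$ with $d/dt$, so its kernel is a $\xi$-stable prime ideal.
This kernel contains every $\xi$-stable ideal lying in $\mathfrak m_x$. Hence,
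if the claim fails, there is a $\xi$-stable prime ideal
$\mathfrak p\supseteq I$. Let $Y$ be its zero set. Some member $S$ of the given
partition contains a dense open subset $Y_0$ of $Y$. For $x\in Y_0$, the
homomorphism $\gamma_x^*$ kills $\mathfrak p$, so $\gamma_x$ is a morphism to
$Y_0\subseteq S$. Since $\gamma_x^*\omega=\gamma_x^*(\omega(\xi))\,dt$ for
every $\omega\in\Omega_X$, we have $\gamma_x^*\theta=dt$ and
$\gamma_x^*\eta_i=0$ for all $i$. This contradicts the assumption on $\eta$.

\vskip 1mm
2. Let $\mathcal D$ be the algebra of operators on $A$ of the form
$\sum a_j\xi^j$, $a_j\in A$. Let $P$ be one of the operators $\xi$ and $\xi-1$.
Consider the right ideal $\mathfrak r:=P\mathcal D+I\mathcal D$ of
$\mathcal D$. The ideal $\mathfrak r\cap A$ of $A$ contains $I$. It is
$\xi$-stable: if $u\in\mathfrak r\cap A$, then multiplication by $\xi u$ is the
operator $P\circ u-u\circ P\in\mathfrak r$. By step 1, we get
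$1\in\mathfrak r$. So there is an operator $\sigma\in\mathcal D$ such that
\begin{equation}\label{inv}
P\sigma(a)-a\in I\quad\mbox{for every $a\in A$}.
\end{equation}
Put $Q:=1-\sigma P$ and let $\sigma$ have order at most $\nu$. Then, for every
$g\in A$ and $x\in X$,
\begin{equation}\label{Q}
PQg\in I,\quad\mbox{and}\quad
(Qg)(x)=g(x)\;\;\mbox{if $Pg\in\mathfrak m_x^{\nu+1}$}.
\end{equation}

\vskip 1mm
3. Take $P=\xi$. By \eqref{xi} and \eqref{inv}, the function $f=\sigma(1)$
satisfies (i). Next, choose $g\in A$ with $g-c_i\in\mathfrak m_{x_i}^{\nu+2}$
for all $i$. By \eqref{xi} and \eqref{Q}, the function $h=Qg$ satisfies (ii).

\vskip 1mm
4. To prove (iii), take $P=\xi-1$ and put $\overline A:=k[\overline X]$. Choose
$b\in\overline A$ vanishing on $\overline X\setminus X$ with $b(x)\neq0$. Then
$A\subseteq\overline A[b^{-1}]$. If there is $\lambda\in I$ with
$\lambda(x)\neq0$, take $a=b^N\lambda^2$ with $N$ large. Then
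$a\in b\overline A$, and $Pa\in I$ because $a\in I^2$.

Now let $I\subseteq\mathfrak m_x$. Since $\theta(\xi)\in1+I$, the field $\xi$
does not vanish at $x$. Hence $\xi=\partial/\partial t_1$ in suitable formal
coordinates $t_1,\ldots,t_d$ at $x$, and $P(\exp t_1)=0$. As $\overline A$ is
finitely generated, $\xi\overline A\subseteq b^{-e}\overline A$ for some
$e\geqslant0$, whence $\xi(b^j\overline A)\subseteq b^{j-e-1}\overline A$ for
all $j$. Therefore $Q(b^N\overline A)\subseteq b\overline A$ for large $N$.
Since $b(x)\neq0$, some $g\in b^N\overline A$ has the same $(\nu+1)$-jet at $x$
as $\exp t_1$. By \eqref{xi} and \eqref{Q}, the function $a=Qg$ satisfies
(iii).
\end{proof}

\section{Finite immersions in codimension one}

The aim of this section is the following statement.

\begin{theorem}\label{imm}
Let $X$ be a smooth irreducible stably parallelizable affine variety of
dimension $d\geqslant1$. Then there is a finite immersion
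$X\times\A^d\to\A^{2d+1}$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{corank}
For $X$ as in Theorem {\rm\ref{imm}}, there are a morphism
$\pi=(f_1,\ldots,f_d)\colon X\to\A^d$ with finite fibers and a $1$-form
$\theta$ such that $df_1,\ldots,df_d,\theta$ generate $\Omega_X$.
\end{lemma}

\begin{proof}
We show by induction on $j=0,\ldots,d$ that there is a morphism
$f=(f_1,\ldots,f_j)\colon X\to\A^j$ with the following properties, where
$e:=d-j$:
\begin{enumerate}[\hskip 4.2mm\rm(a)]
\item all fibers of $f$ have dimension at most $e$;
\item $\Omega_X$ is generated by $df_1,\ldots,df_j$ and $e+1$ further forms
$\omega_1,\ldots,\omega_e,\theta$.
\end{enumerate}
For $j=0$ this holds by (F1), and for $j=d$ it is the assertion of the lemma.
Assume that it holds for some $j<d$.

\vskip 1mm
1. We claim that there are functions $g_1,\ldots,g_e\in k[X]$ such that the
system
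\begin{equation}\label{eta}
\eta=(df_1,\ldots,df_j,\;\omega_1+g_1\theta,\ldots,\omega_e+g_e\theta)
\end{equation}
is curve-free.

By generic smoothness and noetherian induction, $X$ has a finite partition into
smooth irreducible locally closed subvarieties $S$ such that $f|_S$ is a smooth
morphism onto a locally closed subvariety of $\A^j$. By (a), its relative
dimension is at most $e$. Put $n:=d+1$ and
$\Delta:={\rm Spec}\,k[t]/(t^{n+1})$, so that
$\Omega_\Delta=(k[t]/(t^n))\,dt$. Let $J_S$ be the variety of closed embeddings
$\gamma\colon\Delta\to S$ for which $f\circ\gamma$ is constant. It is open in
the variety of relative $n$-jets of $f|_S$, so
\[
\dim J_S\leqslant d+ne.
\]
Fix a finite-dimensional subspace $V\subset k[X]$ that maps onto
$k[X]/\mathfrak m_x^n$ for every $x\in X$, and put
\[
\Gamma_S:=\{(\gamma,g)\in J_S\times V^e\mid
\gamma^*(\omega_i+g_i\theta)=0\;\mbox{for $i=1,\ldots,e$}\}.
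\]

If the fiber of $\Gamma_S$ over $\gamma$ is nonempty, then $\gamma^*\theta$
generates $\Omega_\Delta$ by (b). The equations of this fiber then prescribe
each $\gamma^*g_i$ modulo $t^n$, so the fiber has codimension $ne$ in $V^e$.
Hence $\dim\Gamma_S\leqslant d+\dim V^e$, and the fiber of $\Gamma_S$ over a
general $g\in V^e$ has dimension at most $d$. On the other hand, the group
${\rm Aut}\,\Delta$ has dimension $d+1$ and acts freely on the latter fiber.
So this fiber is empty. A general $g$ has this property for all $S$ at once.
Since a formal curve in $S$ annihilating \eqref{eta} would give, by truncation,
a point of this fiber, the claim follows.

\vskip 1mm
2. The forms \eqref{eta} and $\theta$ generate $\Omega_X$, so Proposition
\ref{ode} applies. Choose $f_0$ with $df_0\equiv\theta$ and put
$K:=\{h\in k[X]\mid dh\equiv0\}$. For every $h\in K$, property (b) holds with
$j+1$ in place of $j$ if we put $f_{j+1}:=f_0+h$ and take the forms
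$\omega_i+g_i\theta$ as the further ones. It remains to choose $h$ so that (a)
holds.

Put $N:=d+2$ and let $C$ be the variety of $N$-tuples of distinct points of $X$
lying in one fiber of $f$. Then $\dim C\leqslant d+(N-1)e$. By Proposition
\ref{ode}(ii) and quasi-compactness of $C$, there is a finite-dimensional
subspace $K_0\subset K$ such that the evaluation map $K_0\to k^N$ is surjective
for every tuple in $C$. Let $C_h\subseteq C$ consist of the tuples on which
$f_0+h$ takes equal values. For a fixed tuple this imposes $N-1$ independent
affine conditions on $h\in K_0$. So, for a general $h\in K_0$,
\[
\dim C_h\leqslant d+(N-1)e-(N-1)<Ne.
\]
If $(f,f_0+h)$ had a fiber of dimension at least $e\geqslant1$, we would have
$\dim C_h\geqslant Ne$. This completes the induction.
\end{proof}

\begin{lemma}\label{close}
Let $X$ be an irreducible affine variety of dimension $d$, let
$\varphi\colon X\to\A^N$ be a morphism with finite fibers, and let
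$\overline X$ be its finite completion. Let $a_0,\ldots,a_d\in k[\overline X]$
vanish on $\overline X\setminus X$ and have no common zero in $X$. Put
\begin{equation}\label{Z}
Z:=\{(x,\ell)\in X\times\A^{d+1}\mid a_0(x)\ell_0+\cdots+a_d(x)\ell_d=1\}.
\end{equation}
Then $Z\cong X\times\A^d$, and the morphism $Z\to\A^{N+d+1}$,
$(x,\ell)\mapsto(\varphi(x),\ell)$, is finite.
\end{lemma}

\begin{proof}
The projection $Z\to X$ is a torsor under the kernel of the surjection
$(a_0,\ldots,a_d)\colon\mathcal O_X^{d+1}\to\mathcal O_X$. This kernel is
trivial by (F1), whence the first claim. The equation in \eqref{Z} has no
solution with $x\in\overline X\setminus X$. So $Z$ is closed in
$\overline X\times\A^{d+1}$, whence the second claim.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{imm}}]
Take $\pi$ and $\theta$ from Lemma \ref{corank}, and let $\overline X$ be a
finite completion of $\pi$. The system $\eta=(df_1,\ldots,df_d)$ is curve-free.
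By Proposition \ref{ode}(iii) and (F2), there are functions $a_0,\ldots,a_d$ as
in Lemma \ref{close} such that
\begin{equation}\label{eigen}
da_i\equiv a_i\theta\quad\mbox{for all $i$}.
\end{equation}
Lemma \ref{close} gives a finite morphism from $Z\cong X\times\A^d$ to
$\A^{2d+1}$. Let $(v,\dot\ell)$ be a tangent vector to $Z$ at $(x,\ell)$ lying
in the kernel of its differential. Then $\dot\ell=0$ and $df_i(v)=0$ for all
$i$. Differentiating the equation in \eqref{Z} and using \eqref{eigen}, we
obtain
\[
0=\sum_{i=0}^d\ell_i\,da_i(v)=\sum_{i=0}^d\ell_i\,a_i(x)\,\theta(v)=\theta(v).
\]
Since $df_1,\ldots,df_d,\theta$ generate $\Omega_X$, we conclude that $v=0$.
\end{proof}

\section{Removal of self-intersections}

\begin{theorem}\label{inj}
Let $Z$ be a smooth irreducible affine variety of dimension $n\geqslant1$
admitting a finite immersion into $\A^{n+1}$. Put $m:=n+1$. Then there is an
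injective immersion $Z\times\A^m\to\A^{n+m+1}$.
\end{theorem}

\begin{proof}
1. The image of $Z$ in $\A^{n+1}$ is a hypersurface. Hence, after a linear
change of coordinates, the given immersion has the form $(\rho,y)$, where
$\rho\colon Z\to\A^n$ is finite and $y\in k[Z]$. Put
\[
R:=k[\A^n]\subseteq C:=k[Z].
\]
The module of relative differentials $\Omega_{C/R}$ is generated by $dy$. For
$b\in\A^n$, we denote by $Z_b$ the scheme-theoretic fiber of $\rho$. For a
nonzero $r\in R$, we denote by $U_r$ the open subset $\{r\neq0\}$ of $\A^n$.

The pairs of distinct points of $Z$ lying in one fiber of $\rho$ form a variety
of dimension at most $n$. Apply Proposition \ref{ode}(ii), taking as $\eta$ the
differentials of the components of $\rho$, and $\theta=dy$. Together with (F2),
it yields a tuple $h=(h_1,\ldots,h_m)\in C^m$ that separates the points of
every fiber of $\rho$ and satisfies
\begin{equation}\label{dh}
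dh_1=\cdots=dh_m=0\quad\mbox{in $\Omega_{C/R}$}.
\end{equation}

Let $u=(u_1,\ldots,u_m)$ be the coordinates on $\A^m$ and let $\mathfrak u$ be
the ideal they generate. By a {\it thickening over $U_r$} we mean a pair
$\iota=(\iota',\iota'')$, where $\iota'\in C_r[u]$ and $\iota''\in C_r[u]^m$,
with the following properties:
\begin{enumerate}[\hskip 2.2mm\rm(T1)]
\item $\iota'=y$ modulo $\mathfrak u$, and $\iota''=h+u$ modulo
$\mathfrak u^2$;
\item for every $b\in U_r$, the morphism $Z_b\times\A^m\to\A^{1+m}$ given by
$\iota$ is an injective immersion.
\end{enumerate}
If $\iota$ is a thickening over $\A^n$, then $(\rho,\iota)$ is an injective
immersion of $Z\times\A^m$ into $\A^n\times\A^{1+m}$. So it suffices to
construct such a thickening.

\vskip 1mm
2. Call a nonzero $s\in R$ {\it good} if there are $c\in k^m$ and a tuple of
polynomials $p\in R_s[T]^m$ such that the function
$\phi:=y+c\cdot h=y+\sum c_ih_i$ satisfies
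\begin{equation}\label{good}
C_s=R_s[\phi],\qquad p(\phi)=h,\qquad \frac{dp}{dT}(\phi)=0.
\end{equation}
We claim that every $b\in\A^n$ lies in $U_s$ for some good $s$.

For a general $c$, the function $\phi$ separates the points of $Z_b$. By
\eqref{dh}, the element $d\phi=dy$ generates $\Omega_{C/R}$. Hence $\phi$ is a
closed embedding of the finite scheme $Z_b$ in $\A^1$. By Nakayama's lemma,
$C_s=R_s[\phi]$ for some $s$ with $s(b)\neq0$. Choose $p_i\in R_s[T]$ with
$p_i(\phi)=h_i$. The annihilator of $d\phi$ in $C_s$ consists of the elements
$(dq/dT)(\phi)$, where $q\in R_s[T]$ and $q(\phi)=0$. By \eqref{dh}, it
contains $(dp_i/dT)(\phi)$. Subtracting the corresponding $q$ from $p_i$, we
obtain \eqref{good}.

\vskip 1mm
3. Let $s$ be good. Consider the following automorphism of the affine space
$\A^1\times\A^m$ over $R_s$:
\[
g(Y',Y''):=\big(Y'+c\cdot Y'',\;\;Y''-p(Y'+c\cdot Y'')\big).
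\]
Let $\iota=(\iota',\iota'')$ be a tuple of polynomials in $u$ over any
$C_s$-algebra, and put $(\alpha,\beta):=g(\iota)$. If $\alpha=\phi$ modulo
$\mathfrak u$, then $p(\alpha)=h$ modulo $\mathfrak u^2$ by \eqref{good}. Since
$\alpha=\iota'+c\cdot\iota''$ and $\beta=\iota''-p(\alpha)$, it follows that
(T1) is equivalent to
\begin{equation}\label{T1}
\alpha=\phi\;\;\mbox{modulo $\mathfrak u$},\qquad
\beta=u\;\;\mbox{modulo $\mathfrak u^2$}.
\end{equation}
In particular, $\kappa:=g^{-1}(\phi,u)$ satisfies (T1). It satisfies (T2)
because $\phi$ embeds $Z_b$ in $\A^1$ for every $b\in U_s$. Thus $\kappa$ is a
thickening over $U_s$.

\vskip 1mm
4. Let $s$ be good and let $\iota$ be a thickening over $U_r$. We connect
$\iota$ with $\kappa$ over $U_{rs}$. Write $g(\iota)=(\alpha(u),\beta(u))$ and,
for a new variable $\varepsilon$, put
\[
\iota_\varepsilon:=
g^{-1}\big(\alpha(\varepsilon u),\;\varepsilon^{-1}\beta(\varepsilon u)\big).
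\]
By \eqref{T1}, the components of $\iota_\varepsilon$ lie in
$C_{rs}[u,\varepsilon]$, the tuple $\iota_\varepsilon$ satisfies (T1), and
\[
\iota_1=\iota,\qquad \iota_0=\kappa.
\]
For a nonzero $t\in k$, the morphism $\iota_t$ differs from $\iota$ on each
fiber by automorphisms of the source and of the target. Therefore
\begin{equation}\label{all}
\mbox{$\iota_t$ is a thickening over $U_{rs}$ for every $t\in k$.}
\end{equation}

\vskip 1mm
5. In the setting of step 4, assume that $r+s\neq0$. We construct a thickening
over $U_{r+s}$. Put $R':=R_{r+s}$ and $C':=C_{r+s}$; then $r$ and $s$ generate
the unit ideal of $R'$. Write
\[
\iota_\varepsilon-\iota=(\varepsilon-1)G_1,\qquad
\iota_\varepsilon-\kappa=\varepsilon G_0,
\]
where the components of $G_0$ and $G_1$ lie in $C'_{rs}[u,\varepsilon]$. Choose
$N$ so that the coefficients of $s^NG_1$ lie in $C'_r$ and those of $r^NG_0$
lie in $C'_s$. There is an element $\tau\in R'$ such that
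\[
\tau\in r^{N+1}R',\qquad \tau-1\in s^{N+1}R'.
\]
Substituting $\tau$ for $\varepsilon$, we get a tuple $\iota_\tau$ that
satisfies (T1) and
\begin{equation}\label{ends}
\iota_\tau-\iota\in s\,C'_r[u]^{1+m},\qquad
\iota_\tau-\kappa\in r\,C'_s[u]^{1+m}.
\end{equation}
Hence the coefficients of $\iota_\tau$ lie in $C'_r\cap C'_s=C'$.

Let $b\in U_{r+s}$ and consider the restriction of $\iota_\tau$ to the scheme
$Z_b\times\A^m$. If $s(b)=0$, then $b\in U_r$, and by \eqref{ends} this
restriction coincides with that of $\iota$. If $r(b)=0$, then $b\in U_s$, and
it coincides with that of $\kappa$. Otherwise it coincides with that of
$\iota_t$ for $t=\tau(b)$, and \eqref{all} applies. In all cases it is an
injective immersion. So $\iota_\tau$ is a thickening over $U_{r+s}$.

\vskip 1mm
6. Nonzero multiples of good elements are good. So, by step 2, we can write
$1=s_1+\cdots+s_q$ with good $s_i$. If $q$ is minimal, no partial sum
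$s_1+\cdots+s_i$ is zero. Starting from a thickening over $U_{s_1}$ and applying
step 5 repeatedly, we obtain a thickening over $\A^n$.
\end{proof}

\section{Proof of the Main Theorem}

We need the following result, which goes back to Serre \cite{Se61}.

\begin{lemma}\label{serre}
The ideal of a smooth closed subvariety $Y\subset\A^N$ of pure codimension $2$
with trivial canonical bundle is generated by two elements.
\end{lemma}

\begin{proof}
Let $S:=k[\A^N]$ and let $\mathfrak i$ be the ideal of $Y$. It has projective
dimension $1$, and ${\rm Ext}^1_S(\mathfrak i,S)$ is isomorphic to the
canonical module of $Y$, hence is cyclic. Its generator defines an extension
$0\to S\to E\to\mathfrak i\to0$ in which $E$ is projective of rank $2$. By the
Quillen--Suslin theorem \cite{Qu76}, \cite{Su76}, the module $E$ is free.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Clearly (c) implies (b). If (b) holds, then $X\times\A^m$ has trivial normal
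bundle in an affine space. Restricting to $X\times\{0\}$, we get (a).

Assume (a). It suffices to prove (c) for $d\geqslant1$ and $m=7d+2$. By Theorem
\ref{imm}, we may apply Theorem \ref{inj} to $X\times\A^d$ with $n=2d$. This
gives an injective immersion
\[
\varphi\colon W\to\A^{w+1},\quad\mbox{where $W:=X\times\A^{3d+1}$ and
$w:=\dim W=4d+1$.}
\]
Let $\overline W$ be its finite completion. By (F2), the ideal of
$\overline W\setminus W$ contains $w+1$ functions with no common zero in $W$.
Lemma \ref{close} then gives a closed subvariety $Z\cong W\times\A^w$ of
$W\times\A^{w+1}$ such that the restriction to $Z$ of the morphism
\[
\varphi\times{\rm id}\colon W\times\A^{w+1}\to\A^{2w+2}
\]
is finite. This restriction is also an injective immersion, hence a closed
embedding. Thus $Z\cong X\times\A^{7d+2}$ embeds in $\A^{8d+4}$ as a closed
subvariety of codimension $2$. Its canonical bundle is trivial by (a), so Lemma
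\ref{serre} completes the proof.
\end{proof}

\begin{corollary}\label{codim}
Let $X$ be a smooth irreducible affine variety with tangent bundle $T_X$. Let
$c$ be the least rank of a vector bundle $N$ on $X$ such that $T_X\oplus N$ is
stably trivial. Then the least codimension of a closed embedding of a cylinder
over $X$ in an affine space is $c$, $c+1$, or $c+2$.
\end{corollary}

\begin{proof}
Restricting the normal bundle of such an embedding to $X\times\{0\}$, we get
the lower bound. Conversely, let $N$ have rank $c$. Its total space $E$ is
stably parallelizable and contains $X$ as a closed subvariety of codimension
$c$. It remains to apply the Main Theorem to $E$.
\end{proof}

\begin{corollary}\label{univ}
For every smooth irreducible quasiprojective variety $Y$, there are affine
bundles $X\to X_0\to Y$ such that $X$ is a smooth affine variety defined by two
equations. In particular, $X$ and $Y$ have isomorphic Chow rings and, for
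$k=\mathbb C$, the same homotopy type.
\end{corollary}

\begin{proof}
By \cite{Jo73}, there is an affine bundle $X_0\to Y$ with affine $X_0$. The
total space of the normal bundle of $X_0$ in an affine space is stably
parallelizable. Take as $X$ a large enough cylinder over it.
\end{proof}

\section{Presentations of $k[G]$}

The variety of a connected affine algebraic group $G$ is the product of the
variety of $G/R_u(G)$ and an affine space, where $R_u(G)$ is the unipotent
radical. The tangent bundle of a group is trivial. So the Main Theorem yields

\begin{corollary}\label{groups}
Let $G$ be a connected affine algebraic group. If
\[
m+\dim R_u(G)\geqslant 7\dim G/R_u(G)+2,
\]
then the algebra $k[G][t_1,\ldots,t_m]$ has a presentation with $\dim G+m+2$
generators and two relations.
\end{corollary}

We now turn to products, for which the cylinder can be dispensed with at a
small cost.

\begin{theorem}\label{prod}
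Let $X=X_1\times\cdots\times X_n$, where the $X_i$ are smooth irreducible
stably parallelizable affine varieties with $1\leqslant\dim X_i\leqslant s$.
\begin{enumerate}[\hskip 2.2mm\rm(i)]
\item If $M\geqslant14s+2$, then $X\times\A^M$ is defined by at most
$2+30\ln(1+n/14)$ equations.
\item $X$ is defined by at most $14s+4+30\ln(1+n/14)$ equations.
\end{enumerate}
\end{theorem}

\begin{proof}
We group the factors into consecutive blocks $Y_1,\ldots,Y_q$ as follows. Put
$\mu_0:=14s$. Let $Y_j$ be the longest product of the next unused factors whose
dimension is at most $\mu_{j-1}/7$, and put $\mu_j:=\mu_{j-1}+\dim Y_j$. Every
block is nonempty because $\mu_{j-1}/7\geqslant2s$. For $j<q$, we have
\[
\dim Y_j>\mu_{j-1}/7-s\geqslant\mu_{j-1}/14.
\]
Hence $14s\,(15/14)^{q-1}\leqslant\mu_{q-1}\leqslant(14+n)s$. As
$\ln(15/14)>1/15$, this gives $q\leqslant1+15\ln(1+n/14)$.

Put $M_0:=M$ and $M_j:=M_{j-1}+\dim Y_j+2$. Then
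$M_{j-1}\geqslant\mu_{j-1}+2\geqslant7\dim Y_j+2$. By the Main Theorem,
$Y_j\times\A^{M_{j-1}}$ is defined by two equations in $\A^{M_j}$. By induction
on $j$, the variety $Y_j\times\cdots\times Y_1\times\A^M$ is defined by $2j$
equations in $\A^{M_j}$. For $j=q$ we get (i). To get (ii), take $M=14s+2$ and
add the $M$ equations of $X\times\{0\}$ in $X\times\A^M$.
\end{proof}

\begin{theorem}\label{adj}
Let $G$ be an adjoint semisimple group of dimension $d>0$. Then the $k$-algebra
$k[G]$ is generated by at most $d+31\sqrt d+30\ln d+2$ elements.
\end{theorem}

We first treat simple groups by a direct construction.

\begin{lemma}\label{simple}
An adjoint simple group $G$ of dimension $d$ has a closed embedding in an
affine space of dimension less than $d+8\sqrt d$.
\end{lemma}

\begin{proof}
1. Fix a Borel subgroup $B$ and a maximal torus in it. Let
$\alpha_1,\ldots,\alpha_r$ be the simple roots and $\vartheta$ the highest
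root. In $\mathfrak g:={\rm Lie}\,G$, let $e$ be a sum of nonzero root vectors
for $\alpha_1,\ldots,\alpha_r$, and let $v$ be a nonzero root vector for
$-\vartheta$. We claim that
\begin{equation}\label{orbit}
G\to\mathfrak g\oplus\mathfrak g,\quad g\mapsto(g\cdot e,\,g\cdot v),
\end{equation}
is a closed embedding.

Since $G$ is adjoint, the stabilizer of the regular nilpotent element $e$ is
unipotent. By Kostant \cite[\S6]{Ko59}, the element $e+v$ is regular
semisimple, so its stabilizer has no nontrivial unipotent elements. Hence the
stabilizer of $(e,v)$ is trivial, and it remains to prove that its orbit is
closed. As in \cite{Po15}, we use that $G/B$ is complete, so that it suffices to
prove this for the $B$-orbit. By Popov's criterion \cite[Thm.\,4]{Po88}, the
$B$-orbit of a point $z$ of an affine $B$-variety is closed if and only if the
characters of $B$ of the form $b\mapsto F(b\cdot z)$, with $F$ a regular
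function, constitute a group. Taking coordinate functions as $F$, we obtain the
characters $\alpha_1,\ldots,\alpha_r,-\vartheta$. Every simple root occurs in
$\vartheta$, so they generate the whole character group as a semigroup. This
proves the claim.

\vskip 1mm
2. The closure $C=G\cdot v\cup\{0\}$ of the orbit of $v$ is the cone over a
smooth projective variety. Its dimension is $c=2h^\vee-2$, where $h^\vee$ is
the dual Coxeter number \cite{Wa99}. A general linear map
$p\colon\mathfrak g\to k^{2c}$ induces a closed embedding of this
$(c-1)$-dimensional projective variety in $\mathbb P^{2c-1}$. Then $p$ is
finite on $C$ and is an injective immersion on $G\cdot v$. So the composition
of \eqref{orbit} with ${\rm id}\times p$ is a closed embedding
$G\to\A^{d+2c}$. The Coxeter number $h$ satisfies $h^\vee\leqslant h\leqslant4r$
and $d=r(h+1)$. Hence $h^2<4d$ and $2c<4h<8\sqrt d$.
\end{proof}

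\begin{proof}[Proof of Theorem {\rm\ref{adj}}]
Write $G=G_1\times\cdots\times G_n$, where the $G_i$ are adjoint simple groups
of dimensions $d_1\geqslant\cdots\geqslant d_n$. Let $G'$ be the product of the
first $\min(n,15)$ factors. By Lemma \ref{simple} and the Cauchy--Schwarz
inequality, $G'$ has a closed embedding in $\A^M$, where
\[
\dim G'\leqslant M\leqslant\dim G'+8\sqrt{15d}\leqslant\dim G'+31\sqrt d.
\]
This settles the case $n\leqslant15$. Let $n>15$, let $G''$ be the product of
the remaining factors, and put $s:=d_{15}$. Then
$M\geqslant15s\geqslant14s+2$. By Theorem \ref{prod}(i), the variety
$G''\times\A^M$ has a closed embedding in an affine space with codimension at
most $2+30\ln(1+n/14)\leqslant2+30\ln d$. Since it contains $G$ as a closed
subvariety, the theorem follows.
\end{proof}

\section{An example}\label{example}

For some groups a single equation of the form \eqref{J} is enough. Let $G$ be a
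direct product of groups ${\rm SL}_n$ and ${\rm Sp}_{2n}$. We show that
{\it $G\times\A^m$ is defined by one equation for all large $m$.}

First we find a vector subgroup $N\subset G$ and an affine bundle $O\to G/N$
such that $O$ is an open subset of an affine space. It suffices to do this for
each factor.

The group ${\rm SL}_n$ acts transitively on the set $O$ of $(n-1)$-tuples of
linearly independent vectors of $k^n$. The stabilizer $N$ is a vector group,
and $O=G/N$.

The group ${\rm Sp}_{2n}$ acts transitively on the set of bases of Lagrangian
subspaces of $k^{2n}$, again with a vector group $N$ as the stabilizer. Let $L$
be the space of operators on $k^{2n}$ that are self-adjoint with respect to the
symplectic form. For $x\in L$ and $v\in k^{2n}$, we have
$\langle x^iv,v\rangle=\langle v,x^iv\rangle=-\langle x^iv,v\rangle$, so the
vectors $x^iv$ span an isotropic subspace. Put
\[
O:=\{(x,v)\in L\times k^{2n}\mid
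\mbox{$v,xv,\ldots,x^{n-1}v$ are linearly independent}\}.
\]
This open set is nonempty. The morphism $O\to G/N$,
$(x,v)\mapsto(v,xv,\ldots,x^{n-1}v)$, is $G$-equivariant and its fibers are
affine subspaces of $L$. Hence it is an affine bundle.

Now let $a_0,\ldots,a_r$ be polynomials whose set of common zeros is the
complement of $O$, and let $H$ be the smooth hypersurface \eqref{J}. It is an
affine bundle over $O$. Following Danielewski's fiber product trick
\cite{Da89}, put $E:=G\times_{G/N}H$. On the one hand, $E$ is an $N$-torsor
over the affine variety $H$. So $E\cong H\times\A^{\dim N}$ is a hypersurface.
On the other hand, both morphisms $E\to G\times_{G/N}O\to G$ are affine bundles
over affine varieties, hence vector bundles. By the homotopy invariance of
vector bundles on smooth affine varieties \cite{Li81}, the variety $E$ is then
the total space of a vector bundle on $G$. This bundle is stably trivial
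because $E$ and $G$ are stably parallelizable. Therefore every large enough
cylinder over $G$ is a cylinder over $E$, which proves the assertion.

For $G=({\rm SL}_2)^n$, we have $O=(\A^2\setminus\{0\})^n$, and we may define
$a_0,\ldots,a_n$ by
\[
\prod_{i=1}^n(x_i+y_iT)=a_0+a_1T+\cdots+a_nT^n.
\]
The bundle $E\to G$ is the kernel of a surjection
$\mathcal O_G^{n+1}\to\mathcal O_G$, so
\[
({\rm SL}_2)^n\times\A^{n+1}\cong E\times\A^1\cong
\{a_0\ell_0+\cdots+a_n\ell_n=1\}\times\A^{n+1}.
\]
Thus, after adjoining $n+1$ variables, the $n$ relations of ${\rm SL}_2$-type
in the canonical presentation of $k[({\rm SL}_2)^n]$ can be replaced by one.

\begin{thebibliography}{BMS89}

\bibitem[BMS89]{BMS89} S. Bloch, M. P. Murthy, L. Szpiro, {\it Zero cycles and
the number of generators of an ideal}, M\'em. Soc. Math. France {\bf 38}
(1989), 51--74.

\bibitem[Da89]{Da89} W. Danielewski, {\it On the cancellation problem and
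automorphism groups of affine algebraic varieties}, preprint, Warsaw, 1989.

\bibitem[EG92]{EG92} Y. Eliashberg, M. Gromov, {\it Embeddings of Stein
manifolds of dimension $n$ into the affine space of dimension $3n/2+1$}, Ann.
of Math. {\bf 136} (1992), 123--135.

\bibitem[FS23]{FS23} P. Feller, I. van Santen, {\it Existence of embeddings of
smooth varieties into linear algebraic groups}, J. Algebraic Geom. {\bf 32}
(2023), 729--786.

\bibitem[Gr86]{Gr86} M. Gromov, {\it Partial Differential Relations},
Springer, Berlin, 1986.

\bibitem[GE71]{GE71} M. Gromov, Y. Eliashberg, {\it Nonsingular mappings of
Stein manifolds}, Funct. Anal. Appl. {\bf 5} (1971), 156--157.

\bibitem[Ho75]{Ho75} A. Holme, {\it Embedding-obstruction for singular
algebraic varieties in $\mathbb P^N$}, Acta Math. {\bf 135} (1975), 155--185.

\bibitem[Jo73]{Jo73} J.-P. Jouanolou, {\it Une suite exacte de Mayer--Vietoris
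en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math., Vol. 341, Springer,
Berlin, 1973, 293--316.

\bibitem[Ka91]{Ka91} S. Kaliman, {\it Extensions of isomorphisms between affine
algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. Amer. Math.
Soc. {\bf 113} (1991), 325--334.

\bibitem[Ko59]{Ko59} B. Kostant, {\it The principal three-dimensional subgroup
and the Betti numbers of a complex simple Lie group}, Amer. J. Math. {\bf 81}
(1959), 973--1032.

\bibitem[Li81]{Li81} H. Lindel, {\it On the Bass--Quillen conjecture concerning
projective modules over polynomial rings}, Invent. Math. {\bf 65} (1981),
319--323.

\bibitem[MK78]{MK78} N. Mohan Kumar, {\it On two conjectures about polynomial
rings}, Invent. Math. {\bf 46} (1978), 225--236.

\bibitem[Po88]{Po88} V. L. Popov, {\it Closed orbits of Borel subgroups}, Mat.
Sb. {\bf 135(177)} (1988), 385--402.

\bibitem[Po15]{Po15} V. L. Popov, {\it On the equations defining affine
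algebraic groups}, Pacific J. Math. {\bf 279} (2015), 423--446.

\bibitem[Qu76]{Qu76} D. Quillen, {\it Projective modules over polynomial
rings}, Invent. Math. {\bf 36} (1976), 167--171.

\bibitem[Se61]{Se61} J.-P. Serre, {\it Sur les modules projectifs}, S\'eminaire
Dubreil--Pisot {\bf 14} (1960/61), exp. 2.

\bibitem[Sr91]{Sr91} V. Srinivas, {\it On the embedding dimension of an affine
variety}, Math. Ann. {\bf 289} (1991), 125--132.

\bibitem[Su76]{Su76} A. A. Suslin, {\it Projective modules over polynomial
rings are free}, Dokl. Akad. Nauk SSSR {\bf 229} (1976), 1063--1066.

\bibitem[Su77]{Su77} A. A. Suslin, {\it On stably free modules}, Mat. Sb.
{\bf 102(144)} (1977), 537--550.

\bibitem[Wa99]{Wa99} W. Wang, {\it Dimension of a minimal nilpotent orbit},
Proc. Amer. Math. Soc. {\bf 127} (1999), 935--936.

\end{thebibliography}

\end{document}
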